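\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\re}{Re}

\title[A short proof of Roth's theorem in the primes]
{A short self-contained proof of quantitative\\ Roth's theorem in the primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Helfgott and de Roton proved that a set of primes up to $N$ with no
three-term arithmetic progression has relative density
$O(\log\log\log N/(\log\log N)^{1/3})$. We prove the stronger bound
$O(\sqrt{\log\log\log N/\log\log N})$ in about three pages, assuming only
elementary Fourier analysis and the estimates of Chebyshev and Mertens.
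The proof uses no transference principle, no Bohr sets, and no form of
Roth's theorem in the integers. We measure the density of a set by the
largest eigenvalue of a quadratic form, and increment that eigenvalue
directly in the primes.
\end{abstract}

\maketitle

\section{Introduction}

Call a set \emph{progression-free} if all its solutions to $x+z=2y$ have
$x=y=z$. Let $A$ be a progression-free set of primes up to $N$. Green
\cite{Gr} proved that $|A|=o(\pi(N))$, with an explicit rate. The main
theorem of Helfgott and de Roton \cite{HdR} is that, for large $N$,
\begin{equation}\label{eq:HdR}
 \frac{|A|}{\pi(N)}\ll\frac{\log\log\log N}{(\log\log N)^{1/3}}.
\end{equation}
All implied constants in this paper are absolute. We give a short proof of
the following theorem, which implies \eqref{eq:HdR}.

\begin{thm}\label{thm:main}
If $N$ is sufficiently large and $A$ is a progression-free set of primes up
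to $N$, then
\[
 \frac{|A|}{\pi(N)}\ll\Bigl(\frac{\log\log\log N}{\log\log N}\Bigr)^{1/2}.
\]
\end{thm}

\subsection*{Previous results}
We know of two earlier routes to \eqref{eq:HdR}.

The first is transference. Helfgott and de Roton smooth $A$ by a Bohr set,
control the error by the restriction theorem of Green and Tao \cite{GT},
and extract a dense set of integers using an upper-bound sieve for prime
pairs. They then apply Varnavides's argument and Bourgain's second bound
for Roth's theorem \cite{Bo08}. Naslund \cite{Na} used higher moments and
Sanders's bound \cite{Sa} to improve the right side of \eqref{eq:HdR} to
$(\log\log\log N)^6/\log\log N$.

The second route ignores primality. Bloom and Sisask \cite{BS20} showed that
every progression-free subset of $\{1,\dots,N\}$ has size
$O(N/(\log N)^{1+c})$. Kelley and Meka \cite{KM} improved this to
$N\exp(-c(\log N)^{1/12})$; see \cite{BS23a} for a simplified exposition.
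The exponent was raised to $1/9$ by Bloom and Sisask \cite{BS23b} and to
$1/6-o(1)$ by Raghavan \cite{Rag}. Bounds of the same shape for
progressions of every length have been announced in \cite{OAI}.

\subsection*{What is new}
The bound in Theorem~\ref{thm:main} is not a record: it is weaker than
Naslund's and far weaker than Kelley and Meka's. The contribution is the
proof. Each route above rests on a deep theorem about the integers. The
first needs \cite{Bo08} or a substitute, in addition to the transference
machinery. The second, in the form \cite{BS23a}, needs dependent random
choice, almost-periodicity and Chang's lemma, carried out relative to
regular Bohr sets. We need none of these tools. Sections
\ref{sec:setup}--\ref{sec:inc} contain the whole proof, including the case
of the large sieve that we use.

The main idea is to replace the density of a function $f\ge0$ on a
structured set by the largest value $\rho(X)$ of $\E f|T|^2/\E|T|^2$ over
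trigonometric polynomials $T$ with frequencies in $X$. This one quantity
does three jobs.
\begin{itemize}
\item For the suitably normalised primes, a short sieve argument shows that
 $\rho(X)\le1$ for all small $X$, just as for a function bounded by $1$.
\item By duality, this bound replaces Parseval's identity when we count
 progressions.
\item If adding a frequency barely increases $\rho$, then one application of
 Cauchy--Schwarz shows that $f$ is locally Fourier-uniform.
\end{itemize}

\subsection*{Credit}
The increment strategy is Roth's \cite{Ro}. Counting progressions at two
scales, and averaging to find a centre that is good for both, are ideas from
Bourgain's first paper on the problem \cite{Bo99}. The passage to a residue
class modulo $W$ is Green's \cite{Gr}. Proposition~\ref{prop:sieve} is a
version, for a residue class, of an inequality of Ramar\'e \cite{Ram}, who
proves it with an enveloping sieve that omits the small primes. We use
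Selberg's weights written with Ramanujan sums, as in the arithmetic large
sieve \cite{Mo}, and omit a set of primes chosen according to $X$. This
avoids computing the Fourier coefficients of the enveloping sieve. Taking
the square root of an almost invariant probability distribution, as in
\eqref{eq:D}, is a standard device from the theory of amenable groups.

\section{Two propositions, and the proof of the theorem}\label{sec:setup}

Let $M\ge3$ be odd, let $G=\Z/M\Z$, and let $\E$ denote the average over
$G$. Write $e(\theta)=e^{2\pi i\theta}$ and
\[
 e_\xi(x)=e(\xi x/M),\qquad \wh g(\xi)=\E\, g\,\overline{e_\xi},\qquad
 \|g\|^2=\E|g|^2=\sum_{\xi\in G}|\wh g(\xi)|^2 .
\]
For $X\subseteq G$, let $V(X)$ be the span of the $e_\xi$ with $\xi\in X$.
For $f:G\to[0,\infty)$, define
\[
 \rho_f(X)=\max\bigl\{\E f|T|^2:\ T\in V(X),\ \|T\|\le1\bigr\}.
\]

\begin{prop}\label{prop:sieve}
Let $L\ge2$, let $W$ be a positive integer with at most $L$ prime factors,
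and let $b\in\Z$. Let $A'$ be a set of integers in $[0,M/2)$, regarded also
as a subset of $G$, such that $Wn+b$ is a prime larger than $M^{1/4}$ for
every $n\in A'$. Then
\[
 \rho_{1_{A'}}(X)\ll\frac{\log L}{\log M}
 \qquad\text{whenever } |X|\le L^{10}.
\]
\end{prop}

\begin{prop}\label{prop:roth}
Let $J\ge2$ be an integer, and let $L\ge J^{10J^2}$ and $M\ge L^5$. Suppose
that $f:G\to[0,L]$ has progression-free support, and that $\rho_f(X)\le1$
whenever $|X|\le L^{10}$. Then $\E f\le 20/J$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $L=\log N$ and $W=\prod_{p\le L/4}p$. By Chebyshev and Mertens,
$W\le4^{L/4}\le\sqrt N$ and $W/\varphi(W)\gg\log L$. Let $M$ be the least
odd integer larger than $2N/W$. For large $N$ we have
$L^5\le\sqrt N\le M\le N$.

We may assume that $|A|\ge2\sqrt N$. The elements of $A$ larger than
$\sqrt N$ are coprime to $W$. Hence, for some $0\le b<W$, the set
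\[
 A'=\{n\in\Z:\ Wn+b\in A,\ Wn+b>\sqrt N\}
\]
has at least $|A|/(2\varphi(W))$ elements. It is progression-free and lies
in $[0,M/2)$, so it is also progression-free in $G$.

Let $f=c\,(L/\log L)1_{A'}$ and
$J=\lfloor\frac13\sqrt{\log L/\log\log L}\rfloor$, so that
$10J^2\log J\le\log L$. If $c>0$ is a small enough absolute constant,
Proposition~\ref{prop:sieve} shows that $f$ satisfies the hypotheses of
Proposition~\ref{prop:roth}. Therefore
\[
 \frac{20}J\ge\E f\gg\frac L{\log L}\cdot\frac{|A|}{\varphi(W)}\cdot\frac WN
 \gg\frac{|A|\log N}N\gg\frac{|A|}{\pi(N)}.\qedhere
\]
\end{proof}

\section{The sieve: proof of Proposition \ref{prop:sieve}}

If the points $\theta_i$ are at least $1/(2M)$ apart modulo $1$, then
\begin{equation}\label{eq:LS}
 \sum_{0\le n<M/2}\Bigl|\sum_i c_i\,e(\theta_in)\Bigr|^2\le3M\sum_i|c_i|^2 .
\end{equation}
To prove this form of the large sieve, note that the tent function
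$2M\max(0,1-2M|\theta|)$ on $[-\frac12,\frac12]$ has Fourier coefficients
$\psi(n)=\bigl(\sin(\frac{\pi n}{2M})/\frac{\pi n}{2M}\bigr)^2\ge0$, with
$\psi(0)=1$. Expanding the square gives
$\sum_{n\in\Z}\psi(n)|\sum_ic_ie(\theta_in)|^2=2M\sum_i|c_i|^2$, and
$\psi(n)\ge8/\pi^2>2/3$ for $0\le n<M/2$.

Put $Q=M^{1/4}$. Call a nonzero $r\in\mathbb Q/\Z$ \emph{bad} if its
reduced denominator is at most $Q^2$ and its distance from $(\xi-\xi')/M$ is
less than $1/(2M)$ for some $\xi,\xi'\in X$. Distinct fractions with
denominators at most $Q^2$ are at least $Q^{-4}=1/M$ apart, so there are at
most $|X|^2$ bad fractions. Choose one prime factor of the denominator of
each. Let $P$ be the product of the distinct primes that are chosen or that
divide $W$. There are at most $k=2L^{20}$ of these, so Mertens's estimate
gives
\[
 \frac{\varphi(P)}P\ge\Bigl(1-\frac1k\Bigr)^{k}\prod_{p\le k}\Bigl(1-\frac1p\Bigr)
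 \gg\frac1{\log L}.
\]
Let $\mathcal Q$ be the set of squarefree $q\le Q$ coprime to $P$, and let
$H=\sum_{q\in\mathcal Q}1/\varphi(q)$. For squarefree $m$, the number
$1/\varphi(m)$ is the sum of $1/n$ over all $n$ with the same prime factors
as $m$. Hence
\[
 \frac P{\varphi(P)}H=\sum_{d\mid P}\sum_{q\in\mathcal Q}\frac1{\varphi(dq)}
 \ge\sum_{n\le Q}\frac1n\ge\log Q,
 \qquad\text{and so}\qquad H\gg\frac{\log M}{\log L}.
\]

For $n\in\Z$ define
\[
 U(n)=\sum_{q\in\mathcal Q}\frac{\mu(q)}{\varphi(q)}
 \sum_{\substack{a\bmod q\\ (a,q)=1}}e\Bigl(\frac{a(Wn+b)}q\Bigr).
\]
If $n\in A'$, then $Wn+b$ is coprime to every $q\le Q$. The inner sum is
then the sum of the primitive $q$th roots of unity, which is $\mu(q)$. Thus
$U=H$ on $A'$. Since $(W,q)=1$, the frequencies $aW/q$ of $U$ run once
through the reduced fractions modulo $1$ with denominator in $\mathcal Q$.
The squared moduli of its coefficients sum to $H$.

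Let $T\in V(X)$. The product $TU$ has frequencies $\xi/M+r$, where
$\xi\in X$ and $r$ is a frequency of $U$. Suppose that two different pairs
$(\xi,r)$ and $(\xi',r')$ give points less than $1/(2M)$ apart. Then
$r\ne r'$, and $r'-r$ is bad. But the denominator of $r'-r$ is coprime to
$P$, which contradicts the choice of $P$. So \eqref{eq:LS} applies to $TU$
and gives
\[
 H^2\sum_{n\in A'}|T(n)|^2=\sum_{n\in A'}|T(n)U(n)|^2\le3MH\|T\|^2 .
\]
Thus $\rho_{1_{A'}}(X)\le3/H\ll\log L/\log M$. \qed

\section{The increment: proof of Proposition \ref{prop:roth}}\label{sec:inc}

Write $\rho=\rho_f$. Translating $f$ does not change $\rho$, because $V(X)$
is translation-invariant. If $\kappa\ge\rho(X)$, then the Hermitian form
\[
 [T,T']_\kappa=\E\,(\kappa-f)\,T\,\overline{T'}
\]
is positive semidefinite on $V(X)$, so it obeys the Cauchy--Schwarz
inequality there. Also, for every $g:G\to\mathbb C$,
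\begin{equation}\label{eq:bessel}
 \sum_{\xi\in X}|\wh{fg}(\xi)|^2\le\rho(X)\,\E f|g|^2 .
\end{equation}
Indeed, the left side is $\|T\|^2$ for $T=\sum_{\xi\in X}\wh{fg}(\xi)e_\xi$,
and $\|T\|^4=|\E fg\overline T|^2\le\E f|g|^2\cdot\rho(X)\|T\|^2$.

\subsection*{The quantity to be incremented}
Put $K=J^3$ and $\eps=J^{-2}$. For $\gamma\in G^j$ and a positive integer
$s$, let
\[
 B_s(\gamma)=\bigl\{m\cdot\gamma:\ m\in\{-s,\dots,s\}^j\bigr\}\subseteq G ,
\]
which is $\{0\}$ if $j=0$. A \emph{box of level $j$} is a set
$B_{K^{3j}}(\gamma)$ with $\gamma\in G^j$. Let $\lambda_j$ be the largest
value of $\rho$ on a box of level $j$. Each box lies in one of the next
level, and a box of level $J$ has at most
$(2K^{3J}+1)^J\le J^{10J^2}\le L$ elements. Therefore
\[
 \E f=\lambda_0\le\lambda_1\le\dots\le\lambda_J\le1 .
\]
Suppose that $\lambda_0>20/J$. We shall prove that, for $0\le j<J$,
\begin{equation}\label{eq:inc}
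 \lambda_{j+1}^2\le10(\lambda_{j+1}-\lambda_j)+24\eps .
\end{equation}
Since $24\eps\le\lambda_{j+1}^2/2$, this gives
$\lambda_{j+1}-\lambda_j\ge\lambda_j\lambda_{j+1}/20$, that is,
$1/\lambda_j-1/\lambda_{j+1}\ge1/20$. Summing over $j$ gives
$1/\lambda_0\ge J/20$, a contradiction.

It remains to prove \eqref{eq:inc}. Fix $j$, and write $\lambda=\lambda_j$,
$\Lambda=\lambda_{j+1}$ and $t=K^{3j}$. Choose $\gamma\in G^j$ with
$\rho(B_t(\gamma))=\lambda$, and abbreviate $B_s=B_s(\gamma)$.

\subsection*{Two kernels}
Let $p_s$ be the probability distribution of $m\cdot\gamma$ when $m$ is
uniform in the cube $\Omega=\{-s,\dots,s\}^j$. Put
\begin{equation}\label{eq:D}
 D_s=\sum_{\xi}\sqrt{p_s(\xi)}\,e_\xi\in V(B_s).
\end{equation}
As $p_s$ is even, $D_s$ is real. We have $\|D_s\|=1$, and $D_s^2\le|B_s|$ by
Cauchy--Schwarz. The Fourier coefficient
\[
 \wh{D_s^2}(\eta)=\sum_\xi\sqrt{p_s(\xi)p_s(\xi-\eta)}
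\]
lies in $[0,1]$ and vanishes for $\eta\notin B_{2s}$. If $\eta=v\cdot\gamma$
with $v\in\Z^j$ and all $|v_i|\le2s/K$, then
\[
 \wh{D_s^2}(\eta)\ge\sum_\xi\min\bigl(p_s(\xi),p_s(\xi-\eta)\bigr)
 \ge\frac{|\Omega\cap(\Omega+v)|}{|\Omega|}\ge1-\frac jK\ge1-\eps .
\]
We use $S=D_{Kt}$ and $R=D_{K^2t}$. Their frequencies lie in a box of level
$j+1$, and
\begin{equation}\label{eq:kernels}
 S^2,R^2\le L,\qquad \wh{S^2}\ge1-\eps\ \text{ on }B_{t},\qquad
 \wh{R^2}\ge1-\eps\ \text{ on }B_{2Kt}.
\end{equation}

\subsection*{Step 1: a centre where $f$ is dense at both scales}
Take $T\in V(B_t)$ with $\|T\|=1$ and $\E f|T|^2=\lambda$, and let
$T_y(x)=T(x-y)$. Since $[T,T]_\lambda=0$, Cauchy--Schwarz gives
$[T,T_y]_\lambda=0$. Hence
\[
 \lambda-\E f|T_y|^2=[T_y-T,T_y-T]_\lambda\le\|T_y-T\|^2
 =\sum_{\eta\in B_t}|\wh T(\eta)|^2\bigl(2-2\re e_\eta(y)\bigr).
\]
Average over $y$ with weight $D(y)^2$, where $D$ is $S$ or $R$. By
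\eqref{eq:kernels}, the right side has average at most $2\eps$. After a
change of variable, this says that
\[
 \E_x|T(x)|^2\,\E_yf(x+y)D(y)^2\ge\lambda-2\eps .
\]
Adding the two inequalities, we find an $x$ with
$\E_yf(x+y)(S(y)^2+R(y)^2)\ge2\lambda-4\eps$. Translate $f$ so that $x=0$.
The numbers $\alpha=\E fS^2$ and $\beta=\E fR^2$ are each at most $\Lambda$,
and their sum is at least $2\lambda-4\eps$. Therefore
\begin{equation}\label{eq:centre}
 \alpha,\beta\in[\Lambda-\delta,\Lambda],\qquad\text{where }
 \delta=2(\Lambda-\lambda)+4\eps .
\end{equation}

\subsection*{Step 2: $f$ is uniform at the finer scale}
Let $u=(\Lambda-f)R^2$. For any $\eta\in G$, the frequencies of both $R$ and
$Re_\eta$ lie in the box of level $j+1$ generated by $(\gamma,\eta)$. Also
$[R,R]_\Lambda=[Re_\eta,Re_\eta]_\Lambda=\Lambda-\beta$. By Cauchy--Schwarz,
\begin{equation}\label{eq:unif}
 |\wh u(\eta)|=\bigl|[R,Re_\eta]_\Lambda\bigr|\le\Lambda-\beta\le\delta
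 \qquad\text{for every }\eta\in G.
\end{equation}

\subsection*{Step 3: counting progressions}
Let $F=fS$. For real-valued $g$, define the real number
\[
 I(g)=\E_{x,y}F(x)g(y)F(2y-x)=\sum_\xi\wh F(\xi)^2\,\wh g(-2\xi).
\]
We estimate the three terms of the identity
\begin{equation}\label{eq:identity}
 \Lambda\, I(R^2)=I(fR^2)+I(u).
\end{equation}

First, the support of $f$ is progression-free, so only the terms with $x=y$
contribute to $I(fR^2)$. Thus
\[
 I(fR^2)=M^{-1}\E f^3R^2S^2\le L^4/M\le1/L .
\]

Second, $|u|\le L^2$ and $M$ is odd, so by Parseval the set
$Y=\{\xi:|\wh u(-2\xi)|>L^{-3}\}$ has at most $L^{10}$ elements. Hence
$\rho(Y)\le1$. By \eqref{eq:unif}, \eqref{eq:bessel} and the bound
$\|F\|\le L$,
\[
 I(u)\le\delta\sum_{\xi\in Y}|\wh F(\xi)|^2+L^{-3}\|F\|^2
 \le\delta\alpha+1/L\le\delta\Lambda+1/L .
\]

Third, the weight $w(\xi)=\wh{R^2}(-2\xi)$ lies in $[0,1]$, and it is at
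least $1-\eps$ on $B_{Kt}$ by \eqref{eq:kernels}. It vanishes outside
$B_{2K^2t}(\gamma/2)$, which is contained in a box of level $j+1$. (Division
by $2$ is taken in $G$.) So \eqref{eq:bessel} gives
$\sum_\xi w(\xi)|\wh F(\xi)|^2\le\Lambda\alpha\le\Lambda^2$. On the other
hand, $\wh S$ is a real unit vector supported on $B_{Kt}$, so
\[
 \alpha^2=(\E FS)^2=\Bigl(\sum_\xi\wh S(\xi)\re\wh F(\xi)\Bigr)^2
 \le\sum_{\xi\in B_{Kt}}\bigl(\re\wh F(\xi)\bigr)^2 .
\]
We have $\re(z^2)=2(\re z)^2-|z|^2$ for complex $z$, and
$\Lambda^2-2\delta\le\alpha^2\le1$ by \eqref{eq:centre}. Therefore
\[
 I(R^2)=\sum_\xi w(\xi)\re\bigl(\wh F(\xi)^2\bigr)
 \ge2(1-\eps)\alpha^2-\Lambda^2\ge\Lambda^2-4\delta-2\eps .
\]

Insert the three estimates into \eqref{eq:identity} and divide by $\Lambda$.
Since $1/(L\Lambda)\le J/L\le\eps$, we obtain
\[
 \Lambda^2\le5\delta+4\eps=10(\Lambda-\lambda)+24\eps .
\]
This is \eqref{eq:inc}. The proofs of Proposition~\ref{prop:roth} and
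Theorem~\ref{thm:main} are complete. \qed

\begin{rem}
If $f$ is an indicator function, then $\rho_f\le1$ automatically. Taking
$M=2N+1$ and $L=M^{1/5}$, Section~\ref{sec:inc} alone therefore reproves
Bourgain's bound $O(N\sqrt{\log\log N/\log N})$ from \cite{Bo99} for
progression-free subsets of $\{1,\dots,N\}$.
\end{rem}

\end{document}
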